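\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Energy scaling laws for dislocation microstructures in three-dimensional crystals with many slip systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a plastic grain in an elastic matrix within the geometrically linear model of Conti and Ortiz, in which one slip system operates at each point and dislocations carry a line energy $\eps$. In the scalar reduction to two slip systems the minimal energy is known to be of order $\eps^{2/3}$ or, for a soft matrix, of the Hall--Petch order $\eps^{1/2}$. We prove that for the vectorial problem with the slip systems of an fcc or bcc crystal it is of order $\eps\ln(1/\eps)$, for every volume-preserving strain which is not a shear on one slip plane. If plastic dissipation is included, the excess over the relaxed energy is $\eps^{1-o(1)}$ in fivefold slip and of order $\eps^{2/3}$ in nondegenerate double slip.
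\end{abstract}

\section{Introduction}

Plastically deformed metals develop fine dislocation patterns, and they become stronger as their grains become smaller. The classical description of this size effect is the Hall--Petch law \cite{Hall,Petch}, by which the gain in yield stress is proportional to $D^{-1/2}$ for grains of diameter $D$. Ortiz and Repetto \cite{OR} explained the patterns by latent hardening: simultaneous slip on several systems is expensive, so the energy is not convex. Conti and Ortiz \cite{CO} added the line energy of the dislocations and recovered the Hall--Petch exponent from the minimal energy of a grain.

Their scaling theorem concerns a scalar reduction, with two slip systems that share one slip direction. A cubic metal has at least twelve slip systems, and a grain generally needs five of them to follow its neighbours. Whether the Hall--Petch scaling persists in the vectorial model with these slip systems has, to our knowledge, remained open. We show that it does not, and we determine the law that replaces it.

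We first describe the model. The grain is a bounded domain $\Omega\subset\R^3$ of class $C^1$. A slip system consists of a slip direction $s_i$ and a normal $m_i$, which are orthogonal unit vectors, $i=1,\dots,N$. We write
\[
a\odot b:=\tfrac12(a\otimes b+b\otimes a),\qquad P_i:=s_i\odot m_i,\qquad e(u):=\tfrac12(\nabla u+\nabla u^T).
\]
The imposed strain $F$ lies in the space $\Sym$ of symmetric trace-free $3\times3$ matrices. A displacement $u\in W^{1,2}_{\rm loc}(\R^3;\R^3)$ and a slip field $\gamma\in L^2(\Omega;\R^N)$ are admissible if
\begin{equation}\label{single}
\gamma_i\gamma_j=0\quad\text{almost everywhere, for all }i\ne j.
\end{equation}
Their energy is
\begin{equation}\label{J}
J(u,\gamma):=\int_\Omega\Big|e(u)-\sum_i\gamma_iP_i\Big|^2\dd x+\eps\sum_i|D^{m_i}\gamma_i|(\Omega)+\mu\int_{\R^3\setminus\Omega}|e(u)-F|^2\dd x .
\end{equation}
The first term is the elastic energy of the grain. In the second one, $D^m:=(\mathrm{Id}-m\otimes m)D$ is the distributional gradient along the planes normal to $m$. Hence $|D^{m_i}\gamma_i|=|\operatorname{curl}(\gamma_is_i\otimes m_i)|$ is the dislocation density of system $i$. As in \cite{CO,CZ,AD2}, dislocations of different systems do not cancel. The last term is the energy of the matrix, whose relative stiffness is $\mu\in(0,\infty]$. For $\mu=\infty$ we require $u(x)=Fx$ outside $\Omega$. The parameter $\eps$ is inversely proportional to the physical size of the grain.

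We call $F$ a \emph{single-plane shear} if $F=a\odot m_i$ for some $i$ and some $a\perp m_i$. If that plane contains two independent slip directions, then $\inf J=0$ by Lemma \ref{coplanar}, so we exclude these strains. The sharp upper bound uses the following property of the crystal.
\begin{itemize}
\item[(H)] There are slip planes with unit normals $n_0,\dots,n_A$, $A\ge1$, each containing two independent slip directions, such that for every $\alpha\ge1$ one has $n_\alpha\cdot n_0\ne0$, and $n_\alpha^\perp$ is spanned by those vectors $n_\alpha\times n_\beta$, $\beta\ge1$, which are not orthogonal to $n_0$.
\end{itemize}
The fcc systems $\{111\}\langle110\rangle$ satisfy (H), since no two of their four normals are orthogonal and any three are independent. For the bcc systems $\{110\}\langle111\rangle$ we take $n_0$ parallel to $(1,1,0)$ and the other normals parallel to $(1,0,\pm1)$ and $(0,1,\pm1)$. The cross products of $(1,0,1)$ with $(1,0,-1)$ and $(0,1,1)$ are $(0,2,0)$ and $(-1,-1,1)$, and the other cases follow by symmetry. Adding further slip systems preserves (H).

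\begin{theorem}\label{main}
Assume {\rm(H)}, for example that the crystal is fcc or bcc, and let $F\in\Sym$ not be a single-plane shear. There is $c>0$ such that for all $\eps>0$ and $\mu\in(0,\infty]$
\[
\frac1c\,\eps\ln\Big(1+\frac{\min\{1,\mu\}}{\eps}\Big)\le\inf J\le c\min\Big\{\mu,\ \eps\ln\Big(1+\frac1\eps\Big)\Big\}.
\]
In particular, $\inf J$ is comparable to $\eps\ln(1/\eps)$, uniformly for $\eps\le\frac12\min\{1,\mu^2\}$.
\end{theorem}

Our second result includes plastic dissipation, which decides which systems are worth using and with which sign. Let $\tau_i>0$ be the critical resolved shear stresses and let $\mu=\infty$. We consider the excess over the energy of uniform multislip,
\[
\mathcal E(\eps):=\inf\Big(J(u,\gamma)+\sum_i\tau_i\|\gamma_i\|_{L^1(\Omega)}\Big)-|\Omega|\,W(F),\qquad
W(F):=\min_{g\in\R^N}\Big(\Big|F-\sum_ig_iP_i\Big|^2+\sum_i\tau_i|g_i|\Big).
\]
Fix a minimizer $g$. The plastic strain $F^p:=\sum_ig_iP_i$ does not depend on this choice, and the resolved stresses $\tau_i^*:=2(F-F^p):P_i$ satisfy
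\begin{equation}\label{KKT}
|\tau_i^*|\le\tau_i,\qquad \tau_i^*g_i=\tau_i|g_i|.
\end{equation}
System $i$ is \emph{active} if $|\tau_i^*|=\tau_i$. The matrices $\tau_i^*P_i$ of the active systems generate a convex cone $\mathcal C$, which contains $F^p$.

\begin{theorem}\label{diss}
Let the slip systems be arbitrary, and assume that $F^p$ is not a single-plane shear. There is $c>0$ such that the following holds for $0<\eps\le\frac12$.
\begin{enumerate}
\item[(i)] One has $\frac1c\,\eps\ln(1/\eps)\le\mathcal E(\eps)\le c\,\eps^{2/3}$.
\item[(ii)] {\rm(Fivefold slip.)} If $F^p$ is an interior point of $\mathcal C$ in $\Sym$, then $\mathcal E(\eps)\le\eps\exp\big(c\sqrt{\ln(1/\eps)}\big)$.
\item[(iii)] {\rm(Double slip.)} If only systems $1$ and $2$ are active and $s_1,m_1,s_2,m_2$ span $\R^3$, then $\mathcal E(\eps)\ge\frac1c\,\eps^{2/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{diss}]
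The upper bounds are collected in Theorem \ref{UB} and the lower bounds in Theorem \ref{LB}. The last assertion of Theorem \ref{main} follows because $\eps\le\min\{1,\mu^2\}$ implies $\min\{1,\mu\}/\eps\ge\eps^{-1/2}$.
\end{proof}

Both exponents in (i) are therefore attained. In a cubic crystal, case (ii) covers asymptotically all large strains. Section \ref{comments} explains this and lists the cases in which our bounds do not match.

\subsection{Relation to the literature and new ingredients}

For the scalar problem in a cube, with equal activity of the two systems, Conti and Ortiz \cite{CO} obtained the scaling $\min\{1,\mu,(\mu\eps)^{1/2},\eps^{2/3}\}$. The third regime corresponds to laminates and the Hall--Petch law, and the fourth to branching of the kind found by Kohn and M\"uller \cite{KM}. Conti and Zwicknagl \cite{CZ} extended this to unequal activities and found additional logarithmic regimes. In the vectorial setting, Anguige and Dondl \cite{AD1} determined how the energy of a sheared B2 specimen with free sides depends on its aspect ratio and on the load. In \cite{AD2} they showed that systems with a common slip plane can be mixed by lamination. Lemma \ref{coplanar} is a simple version of that result. The main new ingredients of the present paper are
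\begin{itemize}
\item a stress-free mechanism which halves the spacing of slip bands in fcc and bcc crystals, using distributed slip on a single plane (Lemma \ref{block} and Proposition \ref{exact});
\item an iteration which turns elastic strain into ever finer slip bands while preserving the signs of the slips (Proposition \ref{iteration}); and
\item a proof that bands must cross at every scale near the boundary, which needs no bound on the size of the slips (Lemma \ref{local}).
\end{itemize}

Several ideas come from earlier work. The estimate for crossing bands in Lemma \ref{cross} is a variant of \cite[Lemma 4.3]{CO}, which is also used in \cite{AD1}. For martensites, logarithmic lower bounds caused by an incompatible boundary were proved by Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ}. Our iteration alternates smoothing with the addition of oscillations, in the manner of Nash \cite{Nash,CDS}, and we control it by an integrated oscillation seminorm as in \cite{Sau}. In double slip we use the one-dimensional sections of \cite{ACD}, which were applied to scaling laws in linearized elasticity by Conti, Diermeier, Melching and Zwicknagl \cite{CDMZ}.

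\subsection{Notation}

Constants $c>0$ may vary from line to line and depend only on $\Omega$, $F$, the slip systems and the $\tau_i$. Numbered constants are fixed. We write $\mathbf 1_E$ for the characteristic function of $E$ and $\|\cdot\|_p$ for the $L^p$ norm. We use two standard facts on $BV$. The variation of a directional derivative is the integral of the variations of the one-dimensional sections \cite[Theorem 3.103]{AFP}. If $a\in BV\cap L^\infty$ and $E$ is polyhedral with normal $\nu$, then $|D^m(a\mathbf 1_E)|\le|D^ma|+|a|\,|\nu\times m|\,\HH|_{\partial E}$, with the trace of $a$ taken from $E$ \cite[Theorem 3.84]{AFP}.

\medskip\noindent{\bf Energy.} For $G\in\Sym$, $v\in W^{1,2}_0(\Omega;\R^3)$ and $\gamma$ satisfying \eqref{single} we set
\[
I_G(v,\gamma):=\int_\Omega\Big|e(v)+G-\sum_i\gamma_iP_i\Big|^2\dd x+\eps\sum_i|D^{m_i}\gamma_i|(\Omega).
\]
Thus $J(Fx+v,\gamma)=I_F(v,\gamma)$. Expanding the square around $F-F^p$ and using $\int_\Omega e(v)\dd x=0$ and \eqref{KKT}, we obtain
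\begin{equation}\label{excess}
\mathcal E(\eps)=\inf_{v,\gamma}\Big(I_{F^p}(v,\gamma)+\sum_i\int_\Omega\big(\tau_i|\gamma_i|-\tau_i^*\gamma_i\big)\dd x\Big).
\end{equation}
The last sum is nonnegative. It vanishes if only active systems slip, each with the sign of $\tau_i^*$.

\medskip\noindent{\bf Whitney cubes.} Let $d(x):=\dist(x,\partial\Omega)$, so that $|\{d<t\}|\le ct$ for $t\le1$. We fix a Whitney decomposition of $\Omega$ into dyadic cubes $Q$ of side $r_Q$, with slightly larger closed concentric cubes $Q^*\subset\Omega$. On $Q^*$ one has $r_Q/c\le d\le cr_Q$, and each $Q^*$ meets at most $c$ others. At most $cr^{-2}$ cubes have side $r$. We let $\chi_Q\in C_c^\infty(\operatorname{int}Q^*)$ be a partition of unity with $|\nabla\chi_Q|\le c/r_Q$.

\medskip\noindent{\bf Periodic profiles.} Let $q$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Let $S_p$ be the $p$-periodic sawtooth with $S_p(t)=\frac p2-t$ on $[0,p)$, and let $U_p$ be its primitive with mean zero. Then $|S_p|\le p$, $|U_p|\le p^2$, and
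\begin{equation}\label{saw}
S_p'=\Pi_p-1,\quad\text{where }\Pi_p:=p\sum_{k\in\Z}\delta_{kp},\qquad S_p(t)-S_{p/2}(t)=\frac p4\,q\Big(\frac tp\Big).
\end{equation}
The averages of these profiles over $(t-\eta,t+\eta)$ are denoted by $S_p^\eta$, $U_p^\eta$ and $\Pi_p^\eta$.

\section{Upper bound}

All our test functions are superpositions of thin slip bands. Section \ref{tools} shows how to impose \eqref{single} on such a superposition, and Section \ref{constr} contains the three constructions.

\subsection{Enforcing single slip}\label{tools}

Where two bands meet, we interrupt one of them. If the other band is much thinner, this costs almost no elastic energy, and the line energy is proportional to the slip that has been interrupted.

\begin{lmm}\end{lmm}\vspace{-2\baselineskip}
\begin{lemma}[Separating the bands]\label{separate}
Let $n_0,\dots,n_k$ be slip plane normals, with repetitions allowed. For $1\le j\le k$ let $\mathcal P_j$ be a finite family of compact convex polygons $P$ orthogonal to $n_j$, with weights $b_P\ge0$, and put $P(t):=P+[-t,t]n_j$. Suppose that for all small $\eta\in(0,\infty)^k$ we are given scalar or vector fields $a_j^\eta\in BV(\R^3)$ with
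\begin{equation}\label{major}
|a_0^\eta|\le b_0,\qquad |a_j^\eta|\le\frac1{\eta_j}\sum_{P\in\mathcal P_j}b_P\mathbf 1_{P(\eta_j)}\quad(j\ge1).
\end{equation}
Then for every $\omega>0$ there are $\eta\in(0,\omega)^k$ and disjoint sets $E_j$ such that the fields $\tilde a_j:=a_j^\eta\mathbf 1_{E_j}$ satisfy $\sum_j\|\tilde a_j-a_j^\eta\|_2\le\omega$ and
\[
\sum_j|D^{n_j}\tilde a_j|(\R^3)\le\sum_j|D^{n_j}a_j^\eta|(\R^3)+c\,b_0\sum_P\HH(P)+c\sum_{1\le j<j'}\ \sum_{\substack{P\in\mathcal P_j,\ P'\in\mathcal P_{j'}\\P\cap P'\ne\emptyset}}b_P\diam P+\omega .
\]
The constant $c$ depends only on the slip systems.
\end{lemma}

\begin{proof}
Set $Z_0:=\R^3$, $Z_j:=\bigcup_{P\in\mathcal P_j}P(\eta_j)$ and $E_j:=Z_j\setminus\bigcup_{j'>j}Z_{j'}$. Let $\bar a_j$ be the majorant in \eqref{major}. It is upper semicontinuous, so it also bounds the traces of $a_j^\eta$. Passing from $a_j^\eta$ to $\tilde a_j$ therefore increases the variation by at most
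\[
\sum_{j'>j}\ \sum_{P'\in\mathcal P_{j'}}\int_{\partial P'(\eta_{j'})}\bar a_j\,|\nu\times n_j|\dd\HH .
\]
We choose $\eta_1\gg\eta_2\gg\dots$ successively, with $\eta_1$ so small that the prisms over disjoint polygons are disjoint. Since $\bar a_j$ does not depend on $\eta_{j'}$, both $\|\bar a_j\|_{L^2(Z_{j'})}$ and the contribution of the lateral faces of $P'(\eta_{j'})$ can be made arbitrarily small.

It remains to consider the two bases of $P'(\eta_{j'})$. They contribute nothing if $n_{j'}$ is parallel to $n_j$, and at most $2b_0\HH(P')$ if $j=0$. Otherwise each base meets $P(\eta_j)$ only if $P\cap P'\neq\emptyset$, and then in a set of area at most $c\eta_j(\diam P+\eta_j)$. Multiplying by $b_P/\eta_j$ gives the assertion.
\end{proof}

\begin{lemma}[Coplanar slip, cf.\ \cite{AD2}]\label{coplanar}
Let the plane $n^\perp$ contain two independent slip directions $s,s'$, and let $a\in L^2(\Omega;n^\perp)$ and $\omega>0$. There are $w\in W^{1,2}_0(\Omega;\R^3)$ and $\gamma,\gamma'\in L^2(\Omega)$, vanishing wherever $a$ does, such that $\gamma\gamma'=0$ and
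\[
\|e(w)+a\odot n-(\gamma s+\gamma's')\odot n\|_2\le\omega,\qquad |D^n\gamma|+|D^n\gamma'|\le c|D^na|.
\]
\end{lemma}

\begin{proof}
Write $a=fs+f's'$ and $b:=fs-f's'$. Let $q_p(x):=q(n\cdot x/p)$, and let $T_p$ be a function of $n\cdot x$ with $\nabla T_p=q_pn$ and $|T_p|\le p$. Set
\[
\gamma:=(1+q_p)f,\qquad\gamma':=(1-q_p)f',\qquad w:=T_p\tilde b,
\]
with $\tilde b\in C_c^\infty(\Omega;\R^3)$. Multiplication by $q_p$ commutes with $D^n$, which gives the second estimate. The field in the first one equals $q_p(\tilde b-b)\odot n+T_pe(\tilde b)$. We first choose $\tilde b$ close to $b$ in $L^2$ and then $p$ small.
\end{proof}

\subsection{Explicit constructions}\label{constr}

In Propositions \ref{branch} and \ref{iteration} the signs of the slips are prescribed. After relabelling the systems and multiplying the slip directions by nonzero constants, we assume there that
\begin{equation}\label{positive}
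G=P_1+\dots+P_k .
\end{equation}
We call $\gamma$ \emph{positive} if $\gamma_j\ge0$ for $j\le k$ and $\gamma_j=0$ for $j>k$. We begin with a version of the Kohn--M\"uller construction.

\begin{proposition}[Branching]\label{branch}
Assume \eqref{positive} and $\eps\le\frac12$. There is an admissible pair with $\gamma$ positive and $I_G(v,\gamma)\le c\eps^{2/3}$.
\end{proposition}

\begin{proof}
All sums run over the cubes with $r_Q\ge\eps$. Let $p_Q:=\eps^{1/3}r_Q^{2/3}\le r_Q$ and
\[
v:=\sum_{j,Q}\chi_QS_{p_Q}^{\eta_j}(m_j\cdot x)s_j,\qquad \gamma_j:=\sum_Q\chi_Q\Pi_{p_Q}^{\eta_j}(m_j\cdot x).
\]
The elastic strain is $(1-\sum_Q\chi_Q)G+\sum_{j,Q}S^{\eta_j}_{p_Q}s_j\odot\nabla\chi_Q$, and its squared $L^2$ norm is at most $c\eps+c\sum_Qr_Qp_Q^2$. Moreover $|D^{m_j}\gamma_j|(\Omega)\le c\sum_Qr_Q^2$.

We apply Lemma \ref{separate} with $a_0=0$, using the sections of $Q^*$ by the planes $m_j\cdot x\in p_Q\Z$, with weight $p_Q$. Each cube carries at most $cr_Q/p_Q$ polygons, and each of them meets at most $cr_Q/p_Q$ others. The added variation is thus at most $c\sum_Qr_Q^3/p_Q+\omega$. For small $\omega$ the energy is bounded by $c\eps+c\eps^{2/3}\sum_Qr_Q^{7/3}\le c\eps^{2/3}$.
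\end{proof}

In this construction the end of a band is accommodated elastically. Under (H) it can be accommodated by slip instead, by means of the following fields.

Let $n_0,n_1,n_2$ be linearly independent unit vectors with $n_1\cdot n_0\ne0\ne n_2\cdot n_0$. We use the coordinates
\begin{equation}\label{coord}
y_0:=n_0\cdot x,\qquad y_1:=\frac{n_1\cdot x}{n_1\cdot n_0},\qquad y_2:=\frac{n_2\cdot x}{n_2\cdot n_0},
\end{equation}
with partial derivatives $\partial_0,\partial_1,\partial_2$. Translation by $tn_0$ adds $t$ to all three coordinates. Let $\xi$ be the multiple of $n_1\times n_2$ with $\xi\cdot n_0=1$. For $h>0$ we define
\[
\Delta\varphi(x):=\varphi(x+hn_0)-\varphi(x),\qquad V\varphi(x):=\int_0^h\partial_0\varphi(x+tn_0)\dd t,\qquad T_h\varphi:=(\Delta\varphi)\,\xi-(V\varphi)\,n_0 .
\]

\begin{lemma}[The building block]\label{block}
Let $\varphi=f(y_0)g(y_1,y_2)$, where $f$ is continuous, piecewise affine and compactly supported, and $g$ is a finite linear combination of characteristic functions of bounded coordinate rectangles. Then $V\varphi$ is Lipschitz, and
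\begin{equation}\label{blockeq}
e(T_h\varphi)=a\odot n_0+\sum_{k=1,2}\Gamma_k\,\xi\odot\nabla y_k,\qquad a:=(\partial_0\Delta\varphi)\,\xi-\nabla V\varphi,\quad\Gamma_k:=\partial_k\Delta\varphi .
\end{equation}
The field $a$ is constant on the cells of a finite polyhedral partition, and $a\cdot n_0=0$. The measure $\Gamma_k$ is carried by finitely many planes $\{y_k=\mathrm{const}\}$, with bounded densities of bounded variation.
\end{lemma}

\begin{proof}
The function $\partial_0\varphi$ is a finite linear combination of characteristic functions of boxes $\prod_k[\alpha_k,\beta_k]$. The time which $x+tn_0$, $0\le t\le h$, spends in such a box is
\[
\Big(\min\{h,\min_k(\beta_k-y_k)\}-\max\{0,\max_k(\alpha_k-y_k)\}\Big)_+ .
\]
Hence $V\varphi$ is continuous and piecewise affine. Formula \eqref{blockeq} follows from $\nabla=n_0\partial_0+\sum_{k=1,2}\nabla y_k\,\partial_k$. Since $n_0\cdot\nabla V\varphi=\Delta\partial_0\varphi$ and $\xi\cdot n_0=1$, we obtain $a\cdot n_0=0$. The assertion on $\Gamma_k$ follows from the form of $\varphi$.
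\end{proof}

Since $\xi$ lies in both $n_1^\perp$ and $n_2^\perp$, the whole strain \eqref{blockeq} is slip. Only the slip on $n_0^\perp$ is distributed over a volume.

\begin{proposition}[Stress-free refinement]\label{exact}
Assume {\rm(H)}. For every $F\in\Sym$ and $\eps\le1$ one has $\inf I_F\le c\eps\ln(1+1/\eps)$.
\end{proposition}

\begin{proof}
{\bf Step 1. Decomposition of $F$.} The matrices $a\odot n_\alpha$ with $a\perp n_\alpha$, $0\le\alpha\le A$, span $\Sym$. Indeed, a symmetric matrix orthogonal to all of them has every $n_\alpha$ as an eigenvector. The eigenvalues agree because $n_\alpha\cdot n_0\neq0$, and the normals span $\R^3$, so the matrix is a multiple of the identity. By (H) we can therefore write
\begin{equation}\label{decomp}
F=\bar a\odot n_0+\sum_\pi f_\pi\,\xi^\pi\odot\nabla y_1^\pi,\qquad \bar a\perp n_0,\quad f_\pi\in\R.
\end{equation}
Here $\pi=(\alpha,\beta)$ runs over the ordered pairs with $\det(n_0,n_\alpha,n_\beta)\ne0$, and $y^\pi,\xi^\pi$ are associated with $(n_0,n_\alpha,n_\beta)$ as in \eqref{coord}. In Steps 2 and 3 we fix one pair, call its normals $n_1,n_2$, and omit $\pi$.

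\medskip\noindent{\bf Step 2. Localizing the sawtooth.} For $l\in\Z$ and $z\in\Z^3$ let $r_l:=2^{-l}$ and
\[
\Phi(y):=(1-|y_0|)_+\,q(y_1)\,\mathbf 1_{[0,1)^2}(y_1,y_2),\qquad\varphi_{l,z}:=r_l\Phi\Big(\frac y{r_l}-z\Big),\qquad w_{l,z}:=-\frac18T_{r_l/2}\,\varphi_{l,z}.
\]
The sum $\sum_z\varphi_{l,z}=r_l\,q(y_1/r_l)$ does not depend on $y_0$ and changes sign under translation by $\frac12r_ln_0$. By \eqref{saw},
\begin{equation}\label{telescope}
\sum_{z\in\Z^3}w_{l,z}=\frac{r_l}4\,q\Big(\frac{y_1}{r_l}\Big)\xi=\big(S_{r_l}-S_{r_{l+1}}\big)(y_1)\,\xi .
\end{equation}
Each $w_{l,z}$ is supported in a ball $B_{l,z}$ of radius $cr_l$ centred at the point $y=r_lz$. Let $w_l$ be the sum of those $w_{l,z}$ for which $B_{l,z}\subset\Omega\cap\{d\ge2r_l\}$. Then $w_l$ vanishes outside this set. Moreover there is $c_1\ge2$ such that $w_l$ agrees with \eqref{telescope} on $\Omega\cap\{d\ge c_1r_l\}$.

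Choose $\delta=r_{l_0}\in(\eps/2,\eps]$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ satisfy $\chi=0$ for $d\le\delta$, $\chi=1$ for $d\ge2\delta$, and $|\nabla\chi|\le c/\delta$. We define the finite sum
\[
w:=\chi\,S_{\delta/2}(y_1)\,\xi+\sum_{l\le l_0}w_l .
\]
By Lemma \ref{block},
\begin{equation}\label{strainw}
e(w)+\chi\,\xi\odot\nabla y_1=a\odot n_0+\sum_{k=1,2}\Gamma_k\,\xi\odot\nabla y_k+S_{\delta/2}(y_1)\,\xi\odot\nabla\chi .
\end{equation}
Here $a$, $\Gamma_1$, $\Gamma_2$ are the sums of the corresponding quantities for the blocks, and $\Gamma_1$ contains the additional term $\chi\Pi_{\delta/2}(y_1)$. They are supported in $\Omega\cap\{d\ge\delta\}$.

\medskip\noindent{\bf Step 3. Local estimates.} Let $\mathcal Q$ be the family of Whitney cubes which meet $\{d\ge\delta/2\}$. Then
\begin{equation}\label{logsum}
\sum_{Q\in\mathcal Q}r_Q^2\le c\ln(1+1/\eps).
\end{equation}
For $Q\in\mathcal Q$ let $l(Q)$ be the smallest $l\le l_0$ such that $d\ge c_1r_l$ on $Q^*$. If there is none, let $l(Q):=l_0+1$. In both cases $r_{l(Q)}$ is comparable to $r_Q$. By \eqref{telescope} the levels $l\ge l(Q)$ telescope, and on $Q^*$ we have
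\[
w=\chi\,S_{r_{l(Q)}}(y_1)\,\xi+\sum_{l<l(Q)}w_l .
\]
The quantities in \eqref{blockeq} are linear in $\varphi$, so they telescope in the same way. Since $w_l=0$ for $d<2r_l$, only boundedly many blocks contribute to the last sum on $Q^*$, and all have size comparable to $r_Q$.

By scaling, we obtain the following in the interior of $Q^*$. The field $a$ is bounded by $c$, and $Da$ has mass at most $cr_Q^2$. Each $\Gamma_k$ is carried by at most $c$ planes, its density is bounded by $cr_Q$, and $D^{n_k}\Gamma_k$ has mass at most $cr_Q^2$.

\medskip\noindent{\bf Step 4. Conclusion.} For each pair $\pi$ let $\rho^\pi$ be the uniform probability measure on
\[
\{y_0^\pi=0,\ |y_1^\pi|<\eta_{\pi,1},\ |y_2^\pi|<\eta_{\pi,2}\},
\]
with all $\eta_{\pi,k}\ll\delta$. The displacement $v:=\sum_\pi f_\pi\,w^\pi*\rho^\pi$ is Lipschitz and compactly supported in $\Omega$. As slip vectors we take
\[
a_0:=\chi\bar a+\sum_\pi f_\pi\,a^\pi*\rho^\pi,\qquad a_{\pi,k}:=\frac{f_\pi}{n_k^\pi\cdot n_0}\,(\Gamma_k^\pi*\rho^\pi)\,\xi^\pi .
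\]
They are tangent to the planes with normals $n_0$ and $n^\pi_k$, respectively. By \eqref{decomp} and \eqref{strainw}, the elastic strain
\[
e(v)+F-a_0\odot n_0-\sum_{\pi,k}a_{\pi,k}\odot n_k^\pi
\]
is bounded by $c$ in $\Omega$ and vanishes for $d\ge3\delta$. Convolution does not increase variations, so the in-plane variations of the slip vectors add up to at most $c+c\sum_{\mathcal Q}r_Q^2$.

Condition \eqref{major} holds with $b_0=c$. The polygons are the sections of the cubes $Q^*$, $Q\in\mathcal Q$, by the planes of Step 3, with weights $cr_Q$. Each cube carries at most $c$ polygons, and each polygon meets at most $c$ others. Lemma \ref{separate} thus makes the supports disjoint at an additional cost of $c\sum_{\mathcal Q}r_Q^2+\omega$. Applying Lemma \ref{coplanar} to each of the resulting slip vectors gives an admissible pair. Letting $\omega\to0$ and using \eqref{logsum}, we obtain $\inf I_F\le c\delta+c\eps\ln(1+1/\eps)$.
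\end{proof}

The preceding construction uses slips of both signs. When the signs are prescribed, we remove the elastic strain in stages. At each stage we hold back enough of the remaining strain to absorb the next error with positive slips.

\begin{proposition}[Iterated banding]\label{iteration}
Assume \eqref{positive}, that $P_1,\dots,P_k$ span $\Sym$, and that $\eps\le\frac12$. There is an admissible pair with $\gamma$ positive and $I_G(v,\gamma)\le\eps\exp(c\sqrt{\ln(1/\eps)})$.
\end{proposition}

\begin{proof}
Fix a linear map $\Lambda:\Sym\to\R^k$ with $\sum_j\Lambda_j(B)P_j=B$. On $\R^k$ we use the maximum norm and the componentwise order. For $\kappa\ge1$ we consider the convex cone
\[
\mathcal K(\kappa):=\{\rho\in[0,\infty)^k:\ \max_j\rho_j\le\kappa\min_j\rho_j\}.
\]
Let $K\in\mathbb N$, $\lambda\ge2$ and $M\ge1$ be chosen below, and put $\ell_n:=\lambda^{-n}$. We construct bounded, everywhere defined fields $\rho^n:\R^3\to\mathcal K(2+n/K)$, $0\le n\le K$, which vanish outside $\Omega$. The matrix $\sum_j\rho_j^nP_j$ will be the elastic strain left after stage $n$. We keep track of
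\[
O_n:=\sup_{0<h\le2\ell_{n+1}}\frac1h\int_{\R^3}\osc_{B(x,h)}\rho^n\dd x,
\]
where $\osc$ is the largest oscillation of a component. We start with $\rho^0:=\mathbf 1_\Omega\,(1,\dots,1)$, for which $O_0\le c$. No constant below depends on $K$, $\lambda$, $M$ or $n$.

\medskip\noindent{\bf Step 1. The part that is turned into bands.} Fix $n\ge1$ and write $\rho:=\rho^{n-1}$, $\ell:=\ell_n$, $p:=\ell/M$ and $\kappa:=2+(n-1)/K$. For $z\in\ell\Z^3$ let $B_z:=B(z,\ell)$. Let $\phi_z\in C_c^\infty(B_z)$ be a nonnegative partition of unity with $|\nabla^i\phi_z|\le c\ell^{-i}$ for $i\le3$. We set
\[
o_z:=\sup_{z'\in\ell\Z^3}2^{-|z-z'|/\ell}\osc_{B_{z'}}\rho,\qquad o:=\sum_zo_z\phi_z .
\]
Then $o(x)$ is comparable to $o_z$ whenever $|x-z|\le3\ell$, and
\begin{equation}\label{into}
\int_{\R^3}o\dd x\le c\ell^3\sum_z\osc_{B_z}\rho\le c\int_{\R^3}\osc_{B(x,2\ell)}\rho\dd x\le c\ell\,O_{n-1}.
\end{equation}
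We call $z$ \emph{good} if $\inf_{B_z}\rho_j\ge o_z$ for all $j$, and then put $t_z:=(\inf_{B_z}\rho_j-o_z)_j$. For all other $z$ we put $t_z:=0$. If $B_z\not\subset\Omega$, then $t_z=0$. Hence
\[
\theta=\theta^n:=\sum_zt_z\phi_z\in C_c^\infty(\Omega;[0,\infty)^k).
\]

Let $x\in B_z$. If $z$ is good, then $\rho(x)-t_z\in[o_z,2o_z]^k$. If not, some component of $\rho(x)$ is at most $2o_z$, and $\kappa\le3$ gives $|\rho(x)|\le6o_z$. In both cases $\rho(x)-t_z\in\mathcal K(\kappa)$ and $|\rho(x)-t_z|\le6o_z$. Since $\nabla^i\theta(x)=\sum_z(t_z-\rho(x))\nabla^i\phi_z(x)$ for $i\ge1$, we conclude that
\begin{equation}\label{theta}
\rho-\theta\in\mathcal K(\kappa),\qquad|\rho-\theta|\le6o,\qquad|\nabla^i\theta|\le c\ell^{-i}o\quad(1\le i\le3).
\end{equation}
If $x\in B_z$ for some good $z$, then $\min_j\rho_j(x)\ge o_z\ge o(x)/c$. It follows that all components of $\rho(x)-t_{z'}$ are at least $o(x)/c$, for every ball $B_{z'}$ that contains $x$. Therefore
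\begin{equation}\label{reserve}
\min_j(\rho-\theta)_j\ge o/c\qquad\text{on }\operatorname{supp}\theta .
\end{equation}

\medskip\noindent{\bf Step 2. The error.} Let $\zeta_j:=s_j\,(m_j\cdot\nabla\theta_j)-m_j\,(s_j\cdot\nabla\theta_j)$, which is divergence free. With all profiles evaluated at $m_j\cdot x$, we define
\[
v^{n,j}:=\theta_jS_p^\eta\,s_j+U_p^\eta\,\zeta_j,\qquad\gamma^{n,j}:=\theta_j\Pi_p^\eta\ge0,
\]
where $\eta=\eta_{n,j}$ is small. Then
\begin{equation}\label{stage}
e(v^{n,j})=(\gamma^{n,j}-\theta_j)P_j+B_j^\eta,\qquad B_j^\eta:=S_p^\eta\,(s_j\odot\nabla\theta_j+\zeta_j\odot m_j)+U_p^\eta\,e(\zeta_j).
\end{equation}
The matrix $B_j^\eta$ is trace free. As $\eta\to0$ it converges in $L^2$ to the field $B_j$ formed with $S_p$ and $U_p$. We set
\begin{equation}\label{update}
\rho^n:=\rho-\theta+\Lambda(B),\qquad B:=\sum_jB_j .
\end{equation}
By \eqref{theta} we have $|B|\le co/M$, and $B$ vanishes outside $\operatorname{supp}\theta$. By \eqref{reserve} there is $c_2\ge1$ with
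\[
|\Lambda(B)|\le\frac{c_2}M\min_j(\rho-\theta)_j .
\]
We choose $M:=8c_2K$. Since $(\kappa+t)/(1-t)\le\kappa+8t$ for $t\le\frac12$ and $\kappa\le3$, the field $\rho^n$ takes values in $\mathcal K(\kappa+1/K)$, as required. Moreover $\rho^n\le(1+\frac1{8K})\rho^{n-1}$, so that $|\rho^n|\le2$ for all $n\le K$.

\medskip\noindent{\bf Step 3. Decay of the remaining strain.} For $h\le\ell$, the bounds \eqref{theta} give
\[
\osc_{B(x,h)}\big(\Lambda(B)-\theta\big)\le c\,\frac{o(x)}\ell\Big(h+\sum_j\osc_{B(x,h)}S_p(m_j\cdot{})\Big).
\]
The sawtooth has slope $-1$ and jumps of height $p$ at distance $p\le\ell$ from each other. Hence its oscillation on $B(x,h)$, averaged over $x\in B_z$, is at most $ch$. With \eqref{into} we obtain $O_n\le c_3O_{n-1}$ for some $c_3\ge1$. Since $|\rho^n|\le co$, another application of \eqref{into} yields
\begin{equation}\label{decay}
\|\rho^n\|_1\le c\,c_3^n\ell_n,\qquad\text{and hence}\qquad\sum_z|t_z|\,\ell_n^2\le\frac c{\ell_n}\|\rho^{n-1}\|_1\le c\,c_3^n\lambda .
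\end{equation}
In the second estimate we used $0\le t_z\le\rho^{n-1}$ on $B_z$.

\medskip\noindent{\bf Step 4. Conclusion.} Let $v:=\sum_{n,j}v^{n,j}$. By \eqref{stage} and \eqref{update}, as all $\eta_{n,j}$ tend to zero,
\[
e(v)+G-\sum_{n,j}\gamma^{n,j}P_j\to\sum_j\rho_j^KP_j\quad\text{in }L^2(\Omega).
\]
The squared norm of the limit is at most $c\,c_3^K\lambda^{-K}$. Furthermore, $|D^{m_j}\gamma^{n,j}|(\Omega)\le c\sum_z|t_z|\ell_n^2$.

We apply Lemma \ref{separate} to the fields $\gamma^{n,j}$, with $a_0=0$. We list stage $K$ first and stage $1$ last, so that later stages are interrupted by earlier ones. The polygons of stage $n$ are the sections of the cubes $z+[-\ell_n,\ell_n]^3$ with $t_z\ne0$ by the planes $m_j\cdot x\in(\ell_n/M)\Z$. Their weights are $|t_z|\ell_n/M$. Each cube carries at most $cM$ polygons, and each of them meets at most $cKM$ polygons of stages $n'\le n$. Stage $n$ thus adds at most $cKM\sum_z|t_z|\ell_n^2$ to the variation.

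The resulting slips are positive and have disjoint supports. By \eqref{decay}, for small $\omega$ the energy is at most
\[
c\,c_3^K\big(\lambda^{-K}+\eps K^3\lambda\big).
\]
With $L:=\ln(1/\eps)$ we choose $K:=\lceil\sqrt L\,\rceil$ and $\lambda:=2e^{\sqrt L}$. Then $\lambda^{-K}\le\eps$, and the assertion follows.
\end{proof}

\begin{theorem}[Upper bound: conclusion]\label{UB}
The upper bounds in Theorems \ref{main} and \ref{diss} hold.
\end{theorem}

\begin{proof}
The choice $\gamma=0$, with $u=0$ in $\Omega$ and $u=Fx$ outside a large ball, gives $\inf J\le c\mu$. The choice $\gamma=0$, $u=Fx$ gives $\inf J\le c$, which suffices for $\eps\ge1$. For $\eps\le1$ we use Proposition \ref{exact}. This proves the upper bound in Theorem \ref{main}.

For Theorem \ref{diss} we use \eqref{excess} with $G=F^p$. In (i), Proposition \ref{branch} is applied to the matrices $g_iP_i$ with $g_i\neq0$. In (ii), the generators of $\mathcal C$ span $\Sym$. Subtracting a small multiple of their sum from $F^p$ leaves us in $\mathcal C$, so $F^p$ is a combination of all generators with strictly positive coefficients. Hence Proposition \ref{iteration} applies. In both cases the last sum in \eqref{excess} vanishes for positive slips.
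\end{proof}

\subsection{Comments on the scaling laws}\label{comments}

\noindent{\bf The size effect.} Since $\eps$ is proportional to $1/D$, Theorem \ref{main} gives an energy per unit volume of order $D^{-1}\ln D$. This is much smaller than the Hall--Petch energy $(\mu\eps)^{1/2}$ as soon as $\eps\ln^2(1/\eps)\ll\mu$. A dependence of the form $D^{-1}\ln D$ has been proposed on the basis of experimental data, with a different mechanism, in \cite{LBD}. Our result is a statement about the model \eqref{J}, which neither bounds the thickness of a band from below nor quantizes the slip.

\medskip\noindent{\bf Which strains are covered.} Suppose that the $P_i$ span $\Sym$. Then the yield set $Y:=\{\sigma\in\Sym:|\sigma:P_i|\le\tau_i\text{ for all }i\}$ is a bounded polytope \cite{BH}. By \eqref{KKT}, the stress $2(F-F^p)$ is the projection of $2F$ onto $Y$, and $\mathcal C$ is the normal cone at that point. The normal cones at the vertices cover $\Sym$. Hence the strains in Theorem \ref{diss}(ii) fill a fraction of the ball $\{|F|\le R\}$ which tends to one as $R\to\infty$. In an fcc crystal any two distinct systems satisfy the spanning condition in (iii), because the twelve axes $s_i\times m_i$ are different.

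\medskip\noindent{\bf Other grains.} The upper bounds only use that $\Omega$ is Lipschitz. The logarithmic lower bound uses one $C^1$ piece of the boundary with a normal satisfying \eqref{generic} below. Both therefore apply to a cube in generic orientation.

\medskip\noindent{\bf What remains open.} The bounds in Theorem \ref{main} match if $\mu\ge1$, if $\eps\le\mu^2$, or if $\eps\ge\mu$. In the remaining range $\mu^2<\eps<\mu<1$ they may differ by a factor of order $\ln(1+1/\mu)$. In Theorem \ref{diss}(ii) we determine the exponent, but not the subalgebraic factor. For the strains covered by neither (ii) nor (iii) we only have the bounds in (i).

\section{Lower bound}

The proof has three parts. In Section \ref{seccross} we show that slip on two different planes in the same cube costs line energy. In Section \ref{secbdry} we show that one plane alone cannot match the matrix near a generic boundary point. This produces a fixed contribution from each dyadic distance to the boundary. Section \ref{secdouble} treats double slip.

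\subsection{Crossing bands}\label{seccross}

\begin{lemma}[cf.\ {\cite[Lemma 4.3]{CO}}]\label{cross}
Let $f,g$ be integrable scalar or vector fields on $Q:=(0,1)^3$ with $|f|\,|g|=0$ almost everywhere. Then
\[
\min\{\|f\|_1,\|g\|_1\}\le\big(|\partial_2f|+|\partial_3f|+|\partial_1g|+|\partial_3g|\big)(Q).
\]
\end{lemma}

\begin{proof}
A function on $(0,1)$ which vanishes on a set of positive measure has $L^1$ norm at most equal to its variation. Fix $x_3$. Suppose first that, for almost every $x_1$, the section $f(x_1,\cdot,x_3)$ vanishes on a set of positive measure. Then $\|f(\cdot,x_3)\|_1\le|\partial_2f(\cdot,x_3)|((0,1)^2)$. Otherwise $g(x_1,\cdot,x_3)=0$ almost everywhere for a set of $x_1$ of positive measure. By Fubini's theorem, almost every section $g(\cdot,x_2,x_3)$ then vanishes on a set of positive measure, and $\|g(\cdot,x_3)\|_1\le|\partial_1g(\cdot,x_3)|((0,1)^2)$.

For almost every $x_3$ we also have $\|f\|_1\le\|f(\cdot,x_3)\|_1+|\partial_3f|(Q)$, and likewise for $g$. We combine these estimates and integrate over $x_3$.
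\end{proof}

\subsection{A logarithmic contribution from the boundary}\label{secbdry}

In this subsection $n_\alpha$ runs over the normals of all distinct slip planes. We group the systems by planes and write
\[
\sum_i\gamma_iP_i=\sum_\alpha a_\alpha\odot n_\alpha,\qquad \mathcal D:=\sum_\alpha|D^{n_\alpha}a_\alpha|\le\sum_i|D^{m_i}\gamma_i|.
\]
At almost every point at most one $a_\alpha$ is nonzero.

Let $F\in\Sym$ not be a single-plane shear. Then the quadratic form of $F$ does not vanish identically on any $n_\alpha^\perp$. We can therefore fix a unit vector $\nu$ such that
\begin{equation}\label{generic}
\det(n_\alpha,n_\beta,\nu)\ne0\quad\text{for }\alpha\ne\beta,\qquad (n_\alpha\times\nu)\cdot F(n_\alpha\times\nu)\ne0\quad\text{for all }\alpha,
\end{equation}
since each condition excludes only the zeros of a nontrivial polynomial. We write $x'$ for the projection of $x$ onto $\nu^\perp$, and $B_r:=B(0,r)$.

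\begin{lemma}[Local estimate]\label{local}
There are $\omega_0>0$, $L\ge1$ and $c>0$ with the following property. Let $U$ be an open set with
\[
U\cap B_{2L}=\{x\in B_{2L}:x\cdot\nu>\psi(x')\},\qquad\psi(0)=0,\quad\operatorname{Lip}\psi\le\omega_0.
\]
Let $v\in W^{1,2}(B_1;\R^3)$, and let $a_\alpha\in L^2(U;\R^3)$ satisfy $|a_\alpha|\,|a_\beta|=0$ for $\alpha\ne\beta$. Set
\[
R:=e(v)+\mathbf 1_U\Big(F-\sum_\alpha a_\alpha\odot n_\alpha\Big),\qquad H:=\int_{U\cap B_L}\dist(x,\partial U)\dd\mathcal D .
\]
Then $1\le c\,(\|R\|_{L^1(B_1)}+H)$.
\end{lemma}

\begin{proof}
{\bf Step 1. All planes but one carry little slip.} Fix $\alpha\ne\beta$. By \eqref{generic} we may use the coordinates $y_1:=n_\alpha\cdot x$, $y_2:=n_\beta\cdot x$ and $h:=\nu\cdot x$. In these coordinates $\mathcal D$ controls $\partial_2a_\alpha$, $\partial_ha_\alpha$, $\partial_1a_\beta$ and $\partial_ha_\beta$. The box $\{|y_1|,|y_2|<1,\ |h|<3\}$ contains $B_1$. We choose $L$ so that it is contained in $B_L$ for all pairs.

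If $\omega_0$ is small, the intersection of this box with $U$ has the form $\{h_0(y)<h<3\}$, where $|h_0|\le\frac12$, and there $h-h_0(y)\le c\dist(x,\partial U)$. A function $f$ of locally bounded variation on $(h_0,3)$ satisfies $|f(h)|\le|f(h')|+|Df|((h,3))$ for almost all $h<h'$. Integrating over $h\in(h_0,1)$ and $h'\in(2,3)$ gives
\[
\int_{h_0}^1|f|\dd h\le2\int_2^3|f|\dd h+\int_{(h_0,3)}(h-h_0)\dd|Df| .
\]
We apply this on each line $y=\mathrm{const}$. With $Q':=\{|y_1|,|y_2|<1,\ 2<h<3\}$ we obtain
\[
\|a_\alpha\|_{L^1(U\cap B_1)}\le c\|a_\alpha\|_{L^1(Q')}+cH,
\]
and the same for $\beta$. On $Q'$ the distance to $\partial U$ is bounded below, so Lemma \ref{cross} bounds one of the two norms on $Q'$ by $cH$. Now let $\alpha$ be an index for which $\|a_\alpha\|_{L^1(U\cap B_1)}$ is largest. We have shown that
\begin{equation}\label{others}
\|a_\beta\|_{L^1(U\cap B_1)}\le cH\qquad\text{for all }\beta\ne\alpha .
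\end{equation}

\medskip\noindent{\bf Step 2. A stress which does no work on the remaining plane.} Let $t$ be the unit vector in the direction of $n_\alpha\times\nu$, and let $k:=n_\alpha\times t$. Then $t\cdot\nu=0$ and $k\cdot\nu\ne0$. Fix $\zeta_0\in C_c^\infty(B_1)$ with $\int_{\nu^\perp}\zeta_0\dd\HH=1$, and put $\zeta:=(x\cdot\nu)\zeta_0$. We use the Airy stress
\[
\sigma:=\partial_k^2\zeta\;t\otimes t+\partial_t^2\zeta\;k\otimes k-2\,\partial_t\partial_k\zeta\;t\odot k .
\]
It is symmetric and divergence free, and $\sigma n_\alpha=0$. Hence
\begin{equation}\label{test}
\int_U\sigma:F\dd x=\int_{B_1}\sigma:R\dd x+\sum_{\beta\ne\alpha}\int_U\sigma:(a_\beta\odot n_\beta)\dd x .
\end{equation}
On the half-space $\{x\cdot\nu>0\}$ the terms containing $\partial_t$ integrate to zero, so that by \eqref{generic}
\[
\int_{\{x\cdot\nu>0\}}\sigma:F\dd x=-(t\cdot Ft)(k\cdot\nu)^2\ne0 .
\]
Within $B_1$, the set $U$ differs from this half-space by a set of measure at most $c\omega_0$. For small $\omega_0$, the left side of \eqref{test} is therefore bounded away from zero. By \eqref{others}, the right side is at most $c(\|R\|_{L^1(B_1)}+H)$ in absolute value.
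\end{proof}

\begin{proposition}[The boundary logarithm]\label{log}
Let the slip systems be arbitrary, let $F\in\Sym$ not be a single-plane shear, and let $\mu=1$. Then $\inf J\ge\frac1c\,\eps\ln(1+1/\eps)$ for all $\eps>0$.
\end{proposition}

\begin{proof}
Let $x_0$ minimize $x\cdot\nu$ over $\overline\Omega$, so that $\nu$ is the inner normal at $x_0$. Since $\partial\Omega$ is $C^1$, there is $r_0\in(0,\frac12)$ such that $(\Omega-x)/r$ satisfies the hypothesis of Lemma \ref{local} for all $x\in\Sigma:=\partial\Omega\cap B(x_0,r_0)$ and all $r\le r_0$.

Given an admissible pair, let $v:=u-Fx$ and $R:=e(v)+\mathbf 1_\Omega(F-\sum_i\gamma_iP_i)$. Then $\|R\|_2^2+\eps\mathcal D(\Omega)\le J(u,\gamma)$. After rescaling, Lemma \ref{local} gives
\[
r^3\le c\int_{B(x,r)}|R|\dd y+c\int_{\Omega\cap B(x,Lr)}d\dd\mathcal D .
\]
We integrate over $x\in\Sigma$ and use that a ball of radius $Lr$ meets $\Sigma$ in a set of area at most $cr^2$. With H\"older's inequality this yields
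\[
r\le c\int_{\{d<r\}}|R|\dd y+c\int_{\Omega\cap\{d<Lr\}}d\dd\mathcal D\le c\,r^{1/2}\|R\|_2+c\int_{\Omega\cap\{d<Lr\}}d\dd\mathcal D .
\]
Now divide by $r^2$ and integrate over $r\in(\eps,r_0)$. Since $d\int_{d/L}^\infty r^{-2}\dd r=L$, we obtain
\[
\ln\frac{r_0}\eps\le c\,\eps^{-1/2}\|R\|_2+c\,\mathcal D(\Omega)\le c\Big(\frac J\eps\Big)^{1/2}+c\,\frac J\eps .
\]
This proves the assertion for $\eps\le r_0^2$. For larger $\eps$ it follows because $\inf J$ is nondecreasing in $\eps$ and $\eps\ln(1+1/\eps)\le1$.
\end{proof}

\subsection{A lower bound in double slip}\label{secdouble}

\begin{proposition}\label{double}
Under the assumptions of Theorem \ref{diss}{\rm(iii)}, one has $\mathcal E(\eps)\ge\frac1c\eps^{2/3}$ for $\eps\le\frac12$.
\end{proposition}

\begin{proof}
We have $F^p=g_1P_1+g_2P_2$. As this is not a single-plane shear, $g_1g_2\ne0$ and $m_1,m_2$ are not parallel. Consider a pair $(v,\gamma)$ for which the functional in \eqref{excess} has a value $X\le1$. The inactive systems satisfy $\|\gamma_i\|_1\le cX$, so that
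\begin{equation}\label{twoslip}
e(v)=(\gamma_1-g_1)P_1+(\gamma_2-g_2)P_2+R,\qquad\|R\|_1\le cX^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 1. Slicing.} Let $t=b_1\times b_2$ with $b_i\in\{s_i,m_i\}$. Then $t\cdot P_1t=t\cdot P_2t=0$, and \eqref{twoslip} gives $(t\cdot\nabla)(v\cdot t)=t\cdot Rt$. Integrating along lines from the boundary, we get $\|v\cdot t\|_1\le cX^{1/2}$.

These four vectors $t$ span $\R^3$. Indeed, suppose that $w\ne0$ is orthogonal to all of them. Then the projections of $b_1$ and $b_2$ onto $w^\perp$ are linearly dependent for each choice. For each $i$, at least one of $s_i,m_i$ has a nonzero projection. Hence all four projections lie on a line, and $s_1,m_1,s_2,m_2$ lie in a plane, which is excluded. We conclude that $\|v\|_1\le cX^{1/2}$.

\medskip\noindent{\bf Step 2. Interpolation.} Let $\eps$ be small and $r:=\eps^{1/3}$. In the coordinates $m_1\cdot x$, $m_2\cdot x$, $(m_1\times m_2)\cdot x$ we choose at least $r^{-3}/c$ disjoint cubes $Q\subset\Omega$ of side $r$. In each we take $\phi\in C_c^\infty(Q;[0,1])$ with $\int\phi\dd x\ge r^3/c$ and $|\nabla\phi|\le c/r$. The matrices $P_1,P_2$ are linearly independent. Testing \eqref{twoslip} with $\phi$ and integrating by parts therefore gives, for both $i=1$ and $i=2$,
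\[
r^3\le c\|\gamma_i\|_{L^1(Q)}+c\int_Q\Big(\frac{|v|}r+|R|\Big)\dd x .
\]
By Lemma \ref{cross}, one of the two norms is at most $cr(|D^{m_1}\gamma_1|+|D^{m_2}\gamma_2|)(Q)$. Summing over the cubes, we find
\[
1\le c\,\frac{rX}\eps+c\,\frac{X^{1/2}}r=c\,\frac X{\eps^{2/3}}+c\Big(\frac X{\eps^{2/3}}\Big)^{1/2}.
\]
Thus $X\ge\eps^{2/3}/c$. The remaining values of $\eps$ follow by monotonicity.
\end{proof}

\subsection{Conclusion of the lower bound}

\begin{theorem}[Lower bound]\label{LB}
The lower bounds in Theorems \ref{main} and \ref{diss} hold. The one in Theorem \ref{main} does not require {\rm(H)}.
\end{theorem}

\begin{proof}
Let $m:=\min\{1,\mu\}$. The energy \eqref{J} with parameters $(\eps,\mu)$ is at least $m$ times the energy with parameters $(\eps/m,1)$. Proposition \ref{log} thus gives $\inf J\ge\frac1c\eps\ln(1+m/\eps)$.

Applying this with $\mu=\infty$ and with $F^p$ in place of $F$, we obtain $\inf I_{F^p}\ge\frac1c\eps\ln(1/\eps)$. By \eqref{excess}, this proves the lower bound in Theorem \ref{diss}(i). Part (iii) is Proposition \ref{double}.
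\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} L. Ambrosio, A. Coscia and G. Dal Maso, Fine properties of functions with bounded deformation. Arch. Ration. Mech. Anal. 139 (1997), 201--238.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems. Oxford University Press, 2000.
\bibitem{AD1} K. Anguige and P. Dondl, Optimal energy scaling for a shear experiment in single-crystal plasticity with cross-hardening. Z. Angew. Math. Phys. 65 (2014); arXiv:1304.7377.
\bibitem{AD2} K. Anguige and P. Dondl, Relaxation of the single-slip condition in strain-gradient plasticity. Proc. R. Soc. A 470 (2014); arXiv:1402.0114.
\bibitem{BH} J. F. W. Bishop and R. Hill, A theory of the plastic distortion of a polycrystalline aggregate under combined stresses. Philos. Mag. 42 (1951), 414--427.
\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In: Nonlinear Partial Differential Equations, Abel Symposia 7, Springer, 2012, 83--116.
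\bibitem{CDMZ} S. Conti, J. Diermeier, D. Melching and B. Zwicknagl, Energy scaling laws for geometrically linear elasticity models for microstructures in shape memory alloys. arXiv:2003.04095.
\bibitem{CO} S. Conti and M. Ortiz, Dislocation microstructures and the effective behavior of single crystals. Arch. Ration. Mech. Anal. 176 (2005), 103--147.
\bibitem{CZ} S. Conti and B. Zwicknagl, Low volume-fraction microstructures in martensites and crystal plasticity. Math. Models Methods Appl. Sci. 26 (2016); arXiv:1507.04521.
\bibitem{GRTZ} J. Ginster, A. R\"uland, A. Tribuzio and B. Zwicknagl, On the effect of geometry on scaling laws for a class of martensitic phase transformations. arXiv:2405.05927.
\bibitem{Hall} E. O. Hall, The deformation and ageing of mild steel: III. Discussion of results. Proc. Phys. Soc. B 64 (1951), 747--753.
\bibitem{KM} R. V. Kohn and S. M\"uller, Surface energy and microstructure in coherent phase transitions. Comm. Pure Appl. Math. 47 (1994), 405--435.
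\bibitem{LBD} Y. Li, A. J. Bushby and D. J. Dunstan, The Hall--Petch effect as a manifestation of the general size effect. Proc. R. Soc. A 472 (2016), 20150890.
\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings. Ann. of Math. 60 (1954), 383--396.
\bibitem{OR} M. Ortiz and E. A. Repetto, Nonconvex energy minimization and dislocation structures in ductile single crystals. J. Mech. Phys. Solids 47 (1999), 397--462.
\bibitem{Petch} N. J. Petch, The cleavage strength of polycrystals. J. Iron Steel Inst. 174 (1953), 25--28.
\bibitem{Sau} B. Saussol, Absolutely continuous invariant measures for multidimensional expanding maps. Israel J. Math. 116 (2000), 223--248.
\end{thebibliography}
\end{document}
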